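\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[plainpages=false]{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\ca}{\mathcal}
\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prob}[defi]{Problem}
\newtheorem{ques}[defi]{Question}
\newtheorem{claim}{Claim}

\title{Factors meeting prescribed odd cycles in regular graphs:\\ a solution for all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ca O$ be a set of pairwise edge-disjoint odd cycles in a $2$-connected $r$-regular graph that has a $t$-factor. Goedgebeur, Mattiolo, Mazzuoccolo, Renders, Toffanetti and Wolf asked whether some $t$-factor meets every cycle of $\ca O$ whenever $\frac tr\geq\frac13$. They proved this for $\frac tr=\frac13$, and for $\frac tr=\frac12$ with $t$ even. We settle the problem for all $r$ and $t$. For $1\leq t\leq r-2$, such a factor always exists in exactly three cases: $r-t$ is even and $\frac tr\geq\frac13$; $r$ is odd, $t$ is even and $\frac12<\frac tr\leq\frac23$; or $t$ is odd and $r=2t$. In particular, the smallest open case, $r=5$ and $t=2$, has a negative answer. For $3$-connected graphs we obtain a positive answer throughout the range $\frac13\leq\frac tr\leq\frac23$, with a factor whose complement also meets every cycle. The main tool is a weighted extension of a theorem of Kardoš, Máčajová and Zerafa on cubic graphs. We also solve the problem for $2$-connected graphs and arbitrary cycles of length at least $3$.
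\end{abstract}

\section{Introduction}

Graphs in this paper are finite, and parallel edges are allowed. Loops occur only in an auxiliary construction in Section~\ref{sec:networks}. A $k$-connected graph has more than $k$ vertices. We identify a factor with its edge set, and say that it \emph{meets} a cycle if the two share an edge. Our aim is to determine the degrees $r$ and $t$ for which prescribed edge-disjoint cycles of an $r$-regular graph can always be met by a single $t$-factor.

The question originates in the Berge--Fulkerson Conjecture~\cite{Ful}, which asserts that the edges of a bridgeless cubic graph can be covered exactly twice by six perfect matchings. The conjecture implies that two perfect matchings can be deleted so as to leave a bipartite graph. This consequence was proposed by Mazzuoccolo~\cite{Maz} and was proved in the following stronger form.

\begin{theo}[Kardoš, Máčajová, Zerafa~\cite{KMZ}]\label{theo:KMZ}
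Given disjoint odd cycles in a bridgeless cubic graph, every edge lies in a perfect matching that meets all of them.
\end{theo}

Goedgebeur, Mattiolo, Mazzuoccolo, Renders, Toffanetti and Wolf~\cite{GMMRTW} initiated the study of higher degrees.

\begin{ques}[\cite{GMMRTW}]\label{ques:main}
Fix integers $r,t$ with $1\leq t\leq r-2$. Suppose that a $2$-connected $r$-regular graph $G$ has a $t$-factor, and that $\ca O$ is a set of pairwise edge-disjoint odd cycles of $G$. Must some $t$-factor of $G$ meet every cycle of $\ca O$?
\end{ques}

The omitted values $t=r-1$ and $t=r$ are trivial. It is shown in~\cite{GMMRTW} that $2$-connectivity cannot be dropped, and that the answer is negative when $\frac tr<\frac13$. The main results of~\cite{GMMRTW} give a positive answer when $r=3t$, and when $r=2t$ with $t$ even. Adding $2$-factors extends them to larger $t$ of the same parity, for the same $r$. In the first case the factor can be chosen to contain a given edge and to meet each cycle in a matching. In the second, its complement can be made to meet each cycle too. Problem~7.1 of~\cite{GMMRTW} asks whether $\frac tr\geq\frac13$ always suffices, as its authors suspected. We know of no later progress on it.

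We answer Question~\ref{ques:main} for every pair $(r,t)$. The threshold $\frac13$ is correct when $r-t$ is even, but there are further obstructions when $r-t$ is odd.

\begin{restatable}{theo}{thmmain}\label{theo:main}
Let $1\leq t\leq r-2$. The answer to Question~\ref{ques:main} is positive if and only if one of the following holds:
\begin{itemize}
\item[$(i)$] $r-t$ is even and $\frac tr\geq\frac13$;
\item[$(ii)$] $r$ is odd, $t$ is even and $\frac12<\frac tr\leq\frac23$;
\item[$(iii)$] $t$ is odd and $r=2t$.
\end{itemize}
In these cases the factor can be chosen to contain any given edge, and instead of assuming that $G$ has a $t$-factor it is enough to assume that $t|V(G)|$ is even.
\end{restatable}

For example, the answer is negative for $(r,t)=(5,2)$, the smallest case left open in~\cite{GMMRTW}. It is also negative for ratios arbitrarily close to $1$. Our second result shows that for ratios between $\frac13$ and $\frac23$ all obstructions disappear in $3$-connected graphs. It also extends the two-sided conclusion of~\cite{GMMRTW} from the ratio $\frac12$ to this whole interval.

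\begin{restatable}{theo}{thmtwosided}\label{theo:twosided}
Let $r\geq3$ and $\frac13\leq\frac tr\leq\frac23$, and let $G$ be an $r$-regular graph with $t|V(G)|$ even. Suppose that $G$ is $3$-connected, or that $G$ is $2$-connected and $r,t$ are both even. Then, for every set $\ca O$ of pairwise edge-disjoint odd cycles of $G$, there is a $t$-factor $F$ such that both $F$ and $E(G)\setminus F$ meet every cycle of $\ca O$.
\end{restatable}

The interval cannot be enlarged, because the examples for $\frac tr<\frac13$ in \cite[Theorem~3.1]{GMMRTW} are $r$-connected.

Section~\ref{sec:necessary} contains the counterexamples. The positive results of~\cite{GMMRTW} are obtained by reduction to Theorem~\ref{theo:KMZ}. We need a more flexible statement, proved from scratch in Section~\ref{sec:weighted}. It implies that if a point of the perfect matching polytope of any graph is at least $\frac13$ on the edges of some disjoint odd cycles, then a perfect matching meets all of these cycles. Section~\ref{sec:networks} passes from perfect matchings to factors, and Section~\ref{sec:sufficient} completes the proofs of the two theorems. In Section~\ref{sec:arbitrary} we allow even cycles and solve the $2$-connected case of \cite[Problem~7.2]{GMMRTW}. Section~\ref{sec:concluding} describes what remains open.

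\section{Necessary conditions when \texorpdfstring{$r-t$}{r-t} is odd}\label{sec:necessary}

We write $m(u,v)$ for the number of edges between $u$ and $v$, and $\partial X$ for the set of edges with exactly one end in a vertex set $X$. For a $k$-factor $F$, summing degrees over $X$ gives
\begin{equation}\label{eq:parity}
|F\cap\partial X|\equiv k|X| \pmod 2 .
\end{equation}

The first construction uses parity to make a triangle behave like the $4$-cycles in the example of \cite[Section~6]{GMMRTW}.

\begin{theo}\label{theo:neg1}
If $r$ is odd, $t$ is even and $2\leq t<\frac r2$, then the answer to Question~\ref{ques:main} is negative.
\end{theo}

\begin{proof}
Here $r\geq5$. Let $T$ be the graph on $\{v,a,b\}$ with $m(v,a)=\frac{r-3}2$, $m(v,b)=\frac{r-1}2$ and $m(a,b)=\frac{r+1}2$. To \emph{attach a gadget} to a triple $(x,y_1,y_2)$ of vertices, add two copies $T_1,T_2$ of $T$ and the edges
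\[ xv_1,\quad xv_2,\quad v_1v_2,\quad y_1a_1,\quad y_2a_2, \]
and put the triangle $xv_1v_2$ into $\ca O$.

Start with a set $Z=\{z_1,z_2,z_3,z_4\}$ of isolated vertices. Attach one gadget to each of $(z_1,z_2,z_4)$, $(z_2,z_3,z_4)$ and $(z_3,z_1,z_4)$. Attach $\frac{r-3}2$ gadgets to each of $(z_1,z_2,z_2)$ and $(z_3,z_4,z_4)$. The resulting graph $G$ is $r$-regular and has $r$ gadgets. After the deletion of any one vertex, the first three gadgets still connect what remains of $Z$, and every other vertex still has a path to $Z$. So $G$ is $2$-connected. As $t$ is even and $t\leq\frac r2$, it follows that $G$ has a $t$-factor (see~\cite{BSW}, or Lemma~\ref{lem:start}(1) below).

Suppose that a $t$-factor $F$ meets every triangle of $\ca O$, and consider one gadget. By~\eqref{eq:parity}, $F$ has an even number of edges between $T_1\cup T_2$ and $Z$. If this number were zero, then \eqref{eq:parity} for $V(T_1)$ would give $v_1v_2\notin F$, and $F$ would miss the triangle. Hence each gadget sends at least two edges of $F$ to $Z$. Thus $4t\geq2r$, a contradiction.
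\end{proof}

For $(r,t)=(5,2)$ this example has $34$ vertices and five prescribed triangles.

\begin{theo}\label{theo:neg2}
Let $1\leq t\leq r-2$ with $r-t$ odd. The answer to Question~\ref{ques:main} is negative if $r$ is even and $t\neq\frac r2$, and also if $r$ is odd and $t>\frac{2r}3$.
\end{theo}

\begin{proof}
Put $\lambda=2$ if $r$ is even and $\lambda=3$ if $r$ is odd, and let $k=\min\{t,r-t\}$. Then $k$ is odd and $r-\lambda k$ is a positive even number. We first use a standard barrier construction to keep an edge out of all $k$-factors.

Let $T$ be the following graph on $\{q_1,q_2,q_3\}$. If $\lambda=3$, all three multiplicities are $\frac{r-1}2$. If $\lambda=2$, then $m(q_1,q_2)=\frac r2-1$ and the other two are $\frac r2$. Form a graph $B$ from two vertices $z_1,z_2$ joined by $r-\lambda k-1\geq1$ edges, as follows: for each $i\in\{1,2\}$ add $k$ copies of $T$, and in each of them join $q_1$ to $z_i$ and $q_2,\dots,q_\lambda$ to $z_{3-i}$. The graph $B$ is $2$-connected, $z_1$ and $z_2$ have degree $r-1$, and all other vertices have degree $r$. It has a $k$-factor: for each copy of $T$, take the edge leaving $q_1$, take $\frac{k-1}2$ edges from $q_1$ to each of $q_2,q_3$, and take $\frac{k+1}2$ edges $q_2q_3$.

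To \emph{block} an edge $uv$, replace it by a copy of $B$ and the edges $uz_1,z_2v$. This preserves $r$-regularity and $2$-connectivity, and every $k$-factor avoiding $uv$ extends to the new graph. By~\eqref{eq:parity}, any $k$-factor of the new graph has an edge from each of the $2k$ copies of $T$ to $\{z_1,z_2\}$. These edges saturate $z_1$ and $z_2$, so the factor avoids every edge of a path $uz_1z_2v$.

\underline{Case 1: $k=t$.} Give the three perfect matchings of $K_4$ the multiplicities $t+1$, $1$ and $r-t-2\geq1$. This graph has a $t$-factor and a triangle edge-disjoint from it. Block the three edges of the triangle. The new graph has a $t$-factor, and the triangle has become a $9$-cycle that no $t$-factor meets.

\underline{Case 2: $k=r-t$.} Now $k\geq3$. Add to $K_{k+1}$ another $r-k$ copies of one of its perfect matchings, and block all the added edges. The new graph has a $k$-factor, and every $k$-factor contains the original $K_{k+1}$. Taking complements, the graph has a $t$-factor, and no $t$-factor meets a triangle of $K_{k+1}$.
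\end{proof}

Parallel edges are not essential in these examples. One may replace each edge $uv$ outside the prescribed cycles by a copy of $K_{r,r}-u'v'$ together with $uu'$ and $vv'$. A $t$-factor contains both or neither of these two edges, and either choice extends to the copy.

\section{A weighted version of the cubic case}\label{sec:weighted}

For an edge weighting $w$ and an edge set $B$, let $w(B)$ be the total weight of $B$. A vertex set is \emph{odd} or \emph{even} according to its size. Loops created by a contraction are deleted.

\begin{theo}\label{theo:weighted}
Let $H$ be a graph with a vertex $\rho$ such that $U=V(H)\setminus\{\rho\}$ is even, and let $\ca C$ be a set of pairwise edge-disjoint odd cycles of $H$. Suppose that $w\colon E(H)\to\mathbb R_{\geq0}$ satisfies
\begin{itemize}
\item[\textup{(W1)}] $w(\partial v)=3$ for every $v\in U$;
\item[\textup{(W2)}] $w(e)\geq1$ for every edge $e$ of a cycle of $\ca C$;
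\item[\textup{(W3)}] $w(\partial X)\geq3$ for every odd $X\subseteq U$;
\item[\textup{(W4)}] $w(\partial\rho)<6$.
\end{itemize}
Then $H-\rho$ has a perfect matching that meets every cycle of $\ca C$.
\end{theo}

The cycles may pass through $\rho$. To recover Theorem~\ref{theo:KMZ}, take $w\equiv1$ and contract the prescribed edge to $\rho$. A cycle containing that edge can be ignored, and a cycle having it as a chord is replaced by its odd part.

The idea of working near a prescribed edge and pushing a small deficiency two steps along a cycle comes from~\cite{KMZ}, which in turn uses a reduction of Voorhoeve~\cite{Voo}. Contraction along tight odd cuts and the half-integrality argument below are standard in matching theory; see~\cite{Sch}. What real weights add is the possibility of stopping halfway through the push, and then letting the odd cycle absorb a little of the deficiency.

\begin{proof}
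We call $(H,\ca C,w)$ an \emph{instance}, the required matching a \emph{solution}, and $w(\partial\rho)$ the \emph{root weight}. Within this proof, a cycle means a member of $\ca C$, and a \emph{cycle edge} is an edge of one. By (W1) and (W2), a vertex $v\in U$ lies on at most one cycle. If it does, let $L_v$ be the set of edges of $H-\rho$ at $v$ that are not cycle edges, so that $w(L_v)\leq1$. To \emph{reroute} an edge $uv$ of $H-\rho$ that is not a cycle edge is to replace it by two edges $u\rho,v\rho$ of the same weight. This preserves (W1)--(W3) and raises the root weight by $2w(uv)$.

Take a counterexample with $|U|+|E(H-\rho)|+|\ca C|$ minimum. By merging parallel edges and adding edges of weight zero at $\rho$, we may assume that $H$ is simple and that $\rho$ is adjacent to all of $U$. Keeping $H$ and $\ca C$ fixed, we call any weighting that satisfies (W1)--(W4) \emph{admissible}. An admissible weighting is positive on $E(H-\rho)$, since an edge of weight zero could be deleted.

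If $S\subseteq U$ and $H-\rho-S$ has $q$ odd components, then $3q\leq3|S|+w(\partial\rho)<3|S|+6$. As $q\equiv|S|\pmod2$, we get $q\leq|S|$. By Tutte's theorem~\cite{Tut47}, $H-\rho$ has a perfect matching. Hence $\ca C\neq\emptyset$.

\begin{claim}\label{cl:legs}
Let $v\in U$ lie on $C\in\ca C$. If $w'\geq0$ satisfies \textup{(W1)--(W3)} with respect to $\ca C\setminus\{C\}$, then $w'(\partial\rho)+2w'(L_v)\geq6$.
\end{claim}

Otherwise, reroute $L_v$ and remove $C$ from $\ca C$. The smaller instance has a solution, and this solution must cover $v$ by an edge of $C$. This proves the claim.

In particular, every admissible $w$ has root weight at least $4$, and $w(L_v)>0$ for each $v\in U$ on a cycle.

\begin{claim}\label{cl:degree}
$H-\rho$ has minimum degree at least $2$.
\end{claim}

An isolated vertex $z$ would give $w(\partial(U\setminus\{z\}))=w(\partial\rho)-3<3$. Suppose that $z$ has exactly one neighbour $v$ in $H-\rho$. Then $z$ lies on no cycle, as $L_z$ would be empty. Identify $z$ and $v$ with $\rho$. Since $w(\rho z)+w(zv)=3$, the root weight becomes $w(\partial\rho)-2w(\rho v)$. Only a cycle $C$ through both $\rho$ and $v$ needs attention. If $\rho v\notin E(C)$, then $C$ splits into two parts, and we keep the odd one. If $\rho v\in E(C)$, then the new root weight is less than $4$; we reroute $L_y$ for some $y\in V(C)\setminus\{\rho,v\}$ and remove $C$ from $\ca C$. In all cases we get a smaller instance, and adding $zv$ to its solution solves the original one. This proves the claim.

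\medskip
Call an odd set $X\subseteq U$ \emph{large} if $|X|\geq3$. Let $w$ be admissible, and let $X$ be a large odd set such that $\partial X$ contains at most two cycle edges. Then at most one cycle crosses $\partial X$, and its part in $X$ is a path. A cycle is \emph{inner} if it lies in $H[X]$, or if it crosses and this path has an even number of vertices. All other cycles are \emph{outer}. The inner cycles become odd cycles when $V(H)\setminus X$ is contracted, and the outer ones become odd cycles of $H/X$.

An edge $e\in\partial X\cap E(H-\rho)$ is \emph{good} if some matching consisting of $e$ and edges of $H[X]$ covers $X$ and meets every inner cycle. Since $H$ has no solution,
\begin{equation}\label{eq:glue}
\text{no solution for $H/X$ and the outer cycles uses a good edge.}
\end{equation}

To find good edges, let $B\subseteq\partial X\cap E(H-\rho)$ with $w(B)\leq3$. Contract $V(H)\setminus X$ to $\rho$, move the ends of the edges of $B$ from $\rho$ to a new vertex $z$, and add an edge $z\rho$ of weight $3-w(B)$. Call this weighted graph $H_B$, and prescribe in it the inner cycles that avoid $B$. It satisfies (W1) and (W2), and its root weight is $w(\partial X)+3-2w(B)$. It satisfies (W3) provided that
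\begin{equation}\label{eq:inner}
w(\partial Y)\geq2w(B\cap\partial Y)\quad\text{for every even }Y\subseteq X .
\end{equation}
If $B$ is a single edge or contains no cycle edge, then a solution for $H_B$ shows that some edge of $B$ is good.

\begin{claim}\label{cl:good}
Every $e\in\partial X\cap E(H-\rho)$ with $2w(e)>w(\partial X)-3$ is good.
\end{claim}

Let $e=ab$ with $a\in X$, and take $B=\{e\}$. If an even set $Y\subseteq X$ contains $a$, then
\begin{equation}\label{eq:add}
w(\partial(Y\cup\{b\}))\leq w(\partial Y)+3-2w(e),
\end{equation}
so (W3) gives~\eqref{eq:inner}. Thus $H_B$ is an instance. It has fewer vertices than $H$ unless $U\setminus X=\{b\}$, and in that case it is smaller by Claim~\ref{cl:degree}. This proves the claim.

Let $Q$ be the polytope of all nonnegative weightings of $H$ that satisfy (W1) and (W2).

\begin{claim}\label{cl:tight}
Every $w\in Q$ with root weight less than $6$ is admissible, and satisfies $w(\partial X)>3$ for all large odd sets $X$.
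\end{claim}

Suppose first that $w$ is admissible and that $w(\partial X)=3$ for a large odd set $X$. The number of cycle edges in $\partial X$ is even, hence at most two. By Claim~\ref{cl:good}, all edges of $\partial X\cap E(H-\rho)$ are good. But $H/X$ with the outer cycles is a smaller instance, contrary to~\eqref{eq:glue}. For general $w$, follow the segment from an admissible weighting to $w$. The first point at which the cut of a large odd set had weight $3$ would be admissible, so there is no such point. This proves the claim.

From now on, $w$ is a vertex of $Q$ of minimum root weight. It is admissible by Claim~\ref{cl:tight}.

\begin{claim}\label{cl:half}
All weights are multiples of $\frac12$, all cuts have integer weight, and $w(\rho v)\in\{0,1\}$ for $v\in U$. If $w(\rho v)=1$ and $\rho v$ is not a cycle edge, then $v$ has exactly two edges in $H-\rho$, both of weight $1$.
\end{claim}

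Consider the incidence matrix of $H$ with the row of $\rho$ deleted. As $w$ is a vertex of $Q$, the columns of the edges whose weights exceed their lower bounds ($0$ or $1$) are linearly independent. These edges include the set $E'$ of edges of non-integral weight. So $E'$ touches at least $|E'|$ vertices of $U$, and by (W1) it touches each of them at least twice. Hence $E'$ forms a $2$-regular subgraph of $H-\rho$. Its components have odd length, again by independence, so all fractional parts equal $\frac12$. Every cut contains an even number of edges of $E'$ and therefore has integer weight.

Suppose that $w(\rho v)$ exceeds its lower bound. Then $E'$ does not touch $v$, since otherwise the column of $\rho v$ would be spanned by those of $E'$. By Claim~\ref{cl:degree}, $v$ has at least two edges of weight at least $1$ in $H-\rho$. The rest of the claim follows from (W1).

\medskip
The root weight is therefore $4$ or $5$, and $w(\partial X)\geq4$ for every large odd set $X$. Call such a set \emph{critical} if $w(\partial X)=4$ and $\partial X$ contains at most two cycle edges. The latter condition follows from the former whenever $\partial X$ contains an edge of positive weight that is not a cycle edge.

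\begin{claim}\label{cl:critical}
Let $X$ be critical. No weighting $w'\geq0$ of $H/X$ satisfies \textup{(W1)--(W3)} for the outer cycles, has root weight at most $4$, and has $w'\leq w$ on $\partial X$.
\end{claim}

By Claim~\ref{cl:good}, an edge of $\partial X\cap E(H-\rho)$ that is not good has weight $\frac12$. Suppose that $B$ consists of two such edges. If an even set $Y\subseteq X$ contains an end of one of them, then the left side of~\eqref{eq:add} is at least $4$, so $w(\partial Y)\geq2$. Hence~\eqref{eq:inner} holds, and $H_B$ is an instance of root weight $5$. For each $b\in U$ we have
\[ w(\partial(U\setminus\{b\}))=w(\partial\rho)+3-2w(\rho b)\geq5 , \]
so $|U\setminus X|\geq3$ and $H_B$ is smaller than $H$. Then an edge of $B$ is good, a contradiction.

So at most one edge is not good. If $w'$ existed, rerouting this edge in $H/X$ would give a smaller instance of root weight at most $5$, and its solution would contradict~\eqref{eq:glue}. This proves the claim.

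\begin{claim}\label{cl:token}
If $X$ is critical, $v\in X$ and $w(\rho v)=1$, then $\rho v$ lies on an outer cycle.
\end{claim}

Otherwise, lower the weight of $\rho v$ to zero in $H/X$. The contracted vertex then has weight $3$, and every cut loses at most $1$, so (W3) survives. This contradicts Claim~\ref{cl:critical}.

\medskip
We now choose a cycle $C=v_0v_1\cdots v_{\ell-1}v_0$ and a vector $\sigma\in\mathbb R^{E(H)}$. Write $\chi_e$ for the unit vector of an edge $e$.

\underline{Case A: some cycle passes through $\rho$.} Let $C$ be such a cycle, with $v_0=\rho$, and put $\sigma=0$.

\underline{Case B: no cycle passes through $\rho$.} Choose $u$ with $w(\rho u)=1$. Then $u$ lies on no cycle, as $w(L_u)$ would be zero. By Claim~\ref{cl:token},
\begin{equation}\label{eq:five}
w(\partial X)\geq5\quad\text{for every large odd set $X$ containing $u$.}
\end{equation}
Let $v_0$ be a neighbour of $u$ in $H-\rho$, so that $w(uv_0)=1$ by Claim~\ref{cl:half}, and put $\sigma=\chi_{uv_0}-\chi_{\rho u}$.

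Suppose that $v_0$ lies on no cycle. If $H-\rho$ has an edge $v_0y\neq v_0u$ of weight at most $1$, then $w+w(v_0y)(\sigma-\chi_{v_0y}+\chi_{y\rho})$ lies in $Q$ and has the same root weight as $w$. It is admissible by Claim~\ref{cl:tight} but vanishes on $v_0y$, which is impossible. So $v_0$ has exactly one further edge $v_0y$ in $H-\rho$, and its weight is an integer greater than $1$. Then $w(v_0y)=2$ and $w(\partial\{u,v_0,y\})\leq3$, again impossible. Hence $v_0$ lies on a cycle, which we take as $C$.

\begin{claim}\label{cl:odd}
If $X$ is critical and $X\cap V(C)=\{v_1,\dots,v_k\}$ with $1\leq k\leq\ell-1$, then $k$ is odd.
\end{claim}

Suppose that $k$ is even, so that $C$ is inner. In Case~A, the edge $\rho v_1$ contradicts Claim~\ref{cl:token}. In Case~B we have $u\notin X$ by~\eqref{eq:five}, and we give $H/X$ the weighting $w+\sigma-\chi_{v_0v_1}$. It satisfies (W1) and (W2), has root weight at most $4$, and does not exceed $w$ on $\partial X$. The cut of a set loses at most $2$ if the set contains $u$, and at most $1$ otherwise. So (W3) holds by~\eqref{eq:five}, contrary to Claim~\ref{cl:critical}. This proves the claim.

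\medskip
To finish, choose $v_2y\in L_{v_2}$ and put
\[
J=\sigma-\chi_{v_0v_1}+\chi_{v_1v_2}-\chi_{v_2y}+\chi_{y\rho},\qquad
K=2\sigma-\sum_{i=0}^{\ell-1}(-1)^i\chi_{v_iv_{i+1}},
\]
where $v_\ell=v_0$. Since $\ell$ is odd, both vectors sum to zero around every vertex of $U$, while $J(\partial\rho)=0$ and $K(\partial\rho)=-2$. For small $\varepsilon>0$, the weighting
\[ w'=w+\tfrac12J+\varepsilon K \]
is nonnegative and satisfies (W1), and it satisfies (W2) for $\ca C\setminus\{C\}$.

We verify (W3) for a large odd set $X$. Let $E_X=E(H[X])$. Then
\[ w'(\partial X)=w(\partial X)-J(E_X)-2\varepsilon K(E_X). \]
The only positive terms of $J(E_X)$ come from $v_1v_2$ and, in Case~B, from $uv_0$. If both edges lie in $E_X$, then so does $v_0v_1$. Hence $J(E_X)\leq1$, and (W3) holds for small $\varepsilon$ unless $w(\partial X)=4$ and $J(E_X)=1$.

Assume that these two equalities hold. In Case~B we have $u\notin X$ by~\eqref{eq:five}, so in both cases $\sigma(E_X)=0$. Consequently $v_1,v_2\in X$ and $v_0,y\notin X$. Since $v_2y\in\partial X$, the set $X$ is critical. Thus $X\cap V(C)=\{v_1,\dots,v_k\}$ for some $k$, which is odd by Claim~\ref{cl:odd}. The path $v_1\cdots v_k$ has an even number of edges, so $K(E_X)=0$ and $w'(\partial X)=3$.

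So $w'$ satisfies (W3). But
\[ w'(\partial\rho)+2w'(L_{v_2})\leq(5-2\varepsilon)+2\cdot\tfrac12<6, \]
contrary to Claim~\ref{cl:legs}.
\end{proof}

\section{From perfect matchings to factors}\label{sec:networks}

A factor may contain two consecutive edges of a cycle, and when $\frac tr>\frac13$ this cannot always be avoided. To handle this we use degree constraints with signs.

A \emph{network} $N$ is a graph, possibly with loops, in which each vertex $v$ has an integer $f(v)$ and a \emph{reference set} $R_v\subseteq\partial v$. Loops belong to no cut. For $x\in[0,1]^{E(N)}$, a vertex set $X$ and $A\subseteq\partial X$, put
\[ d_x(X,A)=\sum_{e\in A}(1-x(e))+\sum_{e\in\partial X\setminus A}x(e). \]
A \emph{factor} of $N$ is a $0/1$ solution, viewed also as an edge set, of the equations
\begin{equation}\label{eq:degree}
d_x(\{v\},R_v)+2\sum_{e\text{ loop at }v}x(e)=f(v)\qquad(v\in V(N)).
\end{equation}
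Let $P(N)$ be the convex hull of the factors. A pair $(X,A)$ is \emph{odd} if $|A|+\sum_{v\in X}(f(v)+|R_v|)$ is odd. In that case $d_F(X,A)$ is odd for every factor $F$. The following is the $0/1$ case of the polyhedral theorem for bidirected matchings; see also \cite[Chapter~36]{Sch}.

\begin{theo}[Edmonds, Johnson~\cite{EJ}]\label{theo:EJ}
A vector $x\in[0,1]^{E(N)}$ lies in $P(N)$ if and only if it satisfies~\eqref{eq:degree} and $d_x(X,A)\geq1$ for every odd pair $(X,A)$.
\end{theo}

We regard $x\in P(N)$ as the mean of a random factor. An \emph{$x$-factor} is a factor that agrees with $x$ wherever $x$ is $0$ or $1$. Given a factor $F$, an edge of $\partial v$ is \emph{active at $v$} if it lies in exactly one of $F$ and $R_v$. A \emph{selector} is a loopless vertex with $f(v)=1$; exactly one edge is active at it. An edge is \emph{available} at a selector if it is active there with positive probability.

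\begin{lem}\label{lem:translate}
Let $x\in P(N)$, and let $e_0$ be available at a selector $z$. Let $\ca C$ be a set of vertex-disjoint cycles of length at least $3$, whose vertices are selectors and whose edges lie in no reference set. Suppose that each cycle either is odd and avoids $z$, or is even and contains $e_0$, and that $x(e)\geq\frac13$ for all their edges $e\neq e_0$. Then some $x$-factor has $e_0$ active at $z$ and contains an edge other than $e_0$ from every cycle of $\ca C$.
\end{lem}

\begin{proof}
We use Tutte's construction~\cite{Tut54}. Replace each vertex $v$ that is not a selector by a complete bipartite graph. One side has a \emph{port} for each end of an edge at $v$, and the other has $\deg(v)-f(v)$ vertices. A selector serves as the port of all its edges. Join the two ports of an edge $e$ by a path of length two if $e$ lies in the reference set of exactly one of its ends, and by an edge otherwise.

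A perfect matching of this graph determines a factor of $N$: an edge is active at an end (or, for a loop, is present) when its port is matched along the joining path or edge. Every factor arises in this way. Lift the random factor to a random perfect matching, let $w$ be three times its mean, and delete the edges of weight zero. Every remaining perfect matching gives an $x$-factor.

Let $e^*$ be the edge at $z$ corresponding to $e_0$, and contract it to $\rho$. The members of $\ca C$ become odd cycles, (W1)--(W3) hold, and $w(\partial\rho)\leq6-2w(e^*)<6$. Apply Theorem~\ref{theo:weighted} and add $e^*$.
\end{proof}

Fix $0<p\leq\frac12$. A \emph{ringed network} consists of a network $N$, a point $x\in P(N)$, and vertex-disjoint cycles of length at least $3$, called \emph{rings}, with the following properties.
\begin{itemize}
\item Every ring edge $e$ has $x(e)=p$.
\item Each ring vertex $v$ has exactly two further edges $a_v,b_v$. Both join it to the same vertex $c_v$, its \emph{centre}, which lies on no ring. Moreover, $f(v)=2$ and $R_v=\{a_v,b_v\}$.
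\item Each ring vertex $v$ is either \emph{plain}, meaning that $a_v,b_v\notin R_{c_v}$, or \emph{switched}, meaning that $c_v$ is a selector and $R_{c_v}\cap\{a_v,b_v\}=\{a_v\}$.
\end{itemize}
Equation~\eqref{eq:degree} at $v$ says that a factor uses as many of $a_v,b_v$ as it uses ring edges at $v$. In particular $x(a_v)+x(b_v)=2p$. Put
\[ \pi(v)=1-x(a_v)+x(b_v)=1-2p+2x(b_v). \]
If $a_v,b_v\in\partial X$, their joint contribution to $d_x(X,A)$ is as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
A\cap\{a_v,b_v\} & \emptyset & \{a_v,b_v\} & \{a_v\} & \{b_v\}\\ \hline
\text{contribution} & 2p & 2-2p & \pi(v) & 2-\pi(v)
\end{array}
\end{equation}

\begin{theo}\label{theo:rings}
In a ringed network, let $z$ be a selector that is not the centre of a plain vertex, and let $e_0$ be available at $z$. In each of the following cases there is an $x$-factor $F$ with $e_0$ active at $z$ and with the stated property.
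\begin{itemize}
\item[$(a)$] If $\pi(v)\leq1-p$ for all ring vertices $v$, then $F$ contains no ring.
\item[$(b)$] If all rings are odd and $\pi(v)\leq p$ for all $v$, then $F$ meets every ring.
\item[$(c)$] If all rings are odd and $\pi(v)\leq\frac13$ for all $v$, then $F$ meets every ring and contains none.
\end{itemize}
\end{theo}

\begin{proof}
We may assume that there is a ring. Since $\pi(v)\geq1-2p$, we have $p\geq\frac13$ in $(b)$ and $(c)$. Hence $\pi(v)\leq p$ in both of these cases, and $\pi(v)\leq1-p$ in all three. Call a ring vertex $v$ \emph{pending} if it is plain and $x(b_v)>0$. We use induction on the number of pending vertices.

\medskip
\underline{Induction step.} Let $v$ be pending. Decrease $x(b_v)$ and increase $x(a_v)$ by equal amounts for as long as $x$ stays in $P(N)$. This keeps~\eqref{eq:degree}, lowers $\pi(v)$, and leaves $e_0$ available. An $x$-factor for the new point is also one for the old point. If $x(b_v)$ reaches zero, we are done by induction.

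Otherwise, by Theorem~\ref{theo:EJ} and~\eqref{eq:table}, we stop at an odd pair $(X,A)$ with $d_x(X,A)=1$, with $a_v,b_v\in\partial X$, and with $A\cap\{a_v,b_v\}=\{a_v\}$. As $\pi(v)>1-2p$, the other edges of $\partial X$ together contribute less than $2p$. A ring edge contributes at least $p$, so no ring crosses $\partial X$. Moreover, by~\eqref{eq:table}, every ring vertex $u$ with $a_u,b_u\in\partial X$ has $A\cap\{a_u,b_u\}=\{a_u\}$.

Passing to the complement if necessary, assume that $z\notin X$. Form $N_1$ by contracting $X$, and $N_2$ by contracting $V(N)\setminus X$, in each case to a selector with reference set $A$. For the random factor, $d_F(X,A)$ is odd and has mean $1$, so it always equals $1$. Hence $x$ restricts to points of $P(N_1)$ and $P(N_2)$. Both networks are ringed, and all ring vertices centred at a new selector are switched. In each of them $v$ is absent or switched, so each has fewer pending vertices than $N$.

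Apply induction to $N_1$ with $z$ and $e_0$. The edge $e_1$ that is active at the new selector is available there, because we have an $x$-factor. Apply induction to $N_2$ with its new selector and $e_1$. The two factors agree on $\partial X$, and their union is as required.

\medskip
\underline{Base case.} Now each ring vertex $v$ is either \emph{closed}, meaning that $x(b_v)=0$, or \emph{open}, meaning that it is switched and $x(b_v)>0$. For each closed $v$, delete $b_v$ and make $v$ a selector with $R_v=\{a_v\}$. This does not change the $x$-factors.

Let $v$ be open. Then $0<x(a_v),x(b_v)<1$. In any factor, at most one of $a_v,b_v$ is active at $c_v$. It follows that $a_v$ is active there exactly when both ring edges at $v$ are absent, and $b_v$ is active there exactly when both are present. So the equation at $c_v$ only records \emph{whether the two ring edges at $v$ have the same value}, an event of probability $\pi(v)$. Call an open vertex $v$ \emph{marked} if $e_0\in\{a_v,b_v\}$, and \emph{free} otherwise. At most one vertex is marked.

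On every ring we have to exclude the constant value $1$ in $(a)$, the constant value $0$ in $(b)$, and both in $(c)$. The value $1$ is automatically excluded on a ring with a closed vertex, or with a marked vertex $v$ such that $e_0=a_v$. The value $0$ is automatically excluded on a ring with a marked vertex $v$ such that $e_0=b_v$.

We treat in turn each ring $C$ on which some value remains to be excluded, by modifying the network locally. The random factor will lift to the new network, and we keep the name $x$ for the resulting point. Conversely, each $x$-factor of the new network will give an $x$-factor of the old one, because $x$ is non-integral on all the edges that we alter.

\underline{Case 1: both values remain, or $C$ has two consecutive free vertices.}
If both values remain, then we are in $(c)$ and all vertices of $C$ are free; put $Z=V(C)$. Otherwise let $\beta$ be the remaining value, and let $Z=\{u_1,u_2\}$ consist of two consecutive free vertices.

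For each $v\in Z$, replace $a_v,b_v$ by a single edge $vc_v\notin R_{c_v}$, which is present when the ring edges at $v$ have the same value. Let $A$ be the set of edges of $\partial Z$ that are present when $C$ takes a constant value that remains to be excluded, and let $\delta=d_F(Z,A)$. Then $\delta$ is even for every factor. Conversely, every subset of $\partial Z$ with $\delta$ even comes from some choice of the ring edges inside $Z$, and if $\delta>0$ then $C$ does not take the unwanted values.

If $Z=V(C)$, the mean of $\delta$ is $\sum_{v\in Z}(1-\pi(v))$. Otherwise it is $2-\pi(u_1)-\pi(u_2)+2p$ for $\beta=0$, and $2-\pi(u_1)-\pi(u_2)+2(1-p)$ for $\beta=1$. By the hypotheses, the mean is at least $2$ in each case.

Put $k=\lfloor|\partial Z|/2\rfloor$, and contract $Z$ to a vertex with reference set $A$, with $f=2k$ and with $k$ new loops. The random factor lifts by using $k-\delta/2$ of the loops, so their total $x$-value is at most $k-1$. By Theorem~\ref{theo:EJ}, we may redistribute this total so that one loop has value zero. Every $x$-factor then has $\delta\geq2$, as required.

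\underline{Case 2: one value remains, and $C$ has no two consecutive free vertices.}
Then $C$ has a closed vertex, so the remaining value is $0$. Hence $C$ is odd, $p\geq\frac13$, and $\pi\leq p$ on $C$.

If $C$ has a marked vertex $v$, then $e_0=a_v$. Replace $v$ by a triangle of selectors $v',v'',v^*$ with empty reference sets. Attach one ring edge to $v'$ and the other to $v''$, and replace $a_v,b_v$ by one edge $v^*z\notin R_z$. The old and new factors correspond bijectively, and $v'v''$ is present exactly when both ring edges are absent. So we replace $z$ by $v'$, the edge $e_0$ by $v'v''$, and $C$ by the even cycle through $v'v''$.

Now let $v$ be a free vertex of $C$, with centre $c$. Its neighbours $u_1,u_2$ on $C$ are selectors. Make $v$ a selector with empty reference set, and replace $a_v,b_v$ by edges $cv,cu_1,cu_2$ that lie in no reference set. Among these three edges and $vu_1,vu_2$, a new factor contains one of the sets
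\[ \{vu_1\},\quad \{vu_2\},\quad \{cv\},\quad \{vu_1,cu_2\},\quad \{vu_2,cu_1\}. \]
The first two stand for the old factors using exactly that ring edge at $v$, the third for those using neither, and the last two for those using both. This correspondence preserves the equations at $u_1,u_2$ and $c$. Lift the random factor by choosing each of the last two sets with equal probability. Since $\pi(v)\leq p$ means $x(b_v)\leq\frac{3p-1}2$, the edges $vu_1$ and $vu_2$ get the value
\[ p-\frac{x(b_v)}2\ \geq\ \frac{1+p}4\ \geq\ \frac13 . \]
Do this for each free vertex of $C$. No edge of $C$ is altered twice, and the unaltered ring edges have value $p\geq\frac13$.

When all rings have been treated, Lemma~\ref{lem:translate} applies to the cycles from Case~2. The factor it gives translates back to the required $x$-factor.
\end{proof}

\section{Sufficient conditions}\label{sec:sufficient}

Let $G$ be a $2$-connected $r$-regular graph with $r\geq3$, and let $\ca O$ be a set of pairwise edge-disjoint cycles of length at least $3$. Let $s$ be an integer with $1\leq s\leq\frac r2$ and $s|V(G)|$ even, and put $p=\frac sr$.

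We build a network $N$. Give each vertex of $G$ the value $f=s$ and an empty reference set. For every $O\in\ca O$ and $c\in V(O)$, move the two edges of $O$ at $c$ to a new vertex $v$, and join $v$ to $c$ by two edges $a_v,b_v$. Put $f(v)=2$ and $R_v=\{a_v,b_v\}$. The cycles of $\ca O$ become rings of plain vertices, and every factor of $N$ restricts to an $s$-factor of $G$.

For a number $\pi\in[1-2p,1-p]$, define $x\in[0,1]^{E(N)}$ by
\[ x(e)=p\ \ (e\in E(G)),\qquad x(b_v)=\frac{\pi+2p-1}2,\qquad x(a_v)=2p-x(b_v). \]
Then~\eqref{eq:degree} holds, and $\pi(v)=\pi$ for all ring vertices.

\begin{lem}\label{lem:start}
We have $x\in P(N)$ in each of the following cases:
\begin{itemize}
\item[\textup{(1)}] $s$ is even and $\pi=1-p$;
\item[\textup{(2)}] $\pi=p=\frac12$;
\item[\textup{(3)}] $r-s$ is even and $\pi=p\geq\frac13$;
\item[\textup{(4)}] $\pi=\frac13\leq p$, and either $r,s$ are both even or $G$ is $3$-connected.
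\end{itemize}
\end{lem}

\begin{proof}
By Theorem~\ref{theo:EJ}, we must show that $d_x(X,A)\geq1$ for each odd pair $(X,A)$. With $X_0=X\cap V(G)$, oddness means that $|A|+s|X_0|$ is odd. In particular, $\emptyset\neq X\neq V(N)$.

The cut $\partial X$ consists of \emph{links} of two kinds: \emph{single} links, which are edges of $G$, and \emph{double} links $\{a_v,b_v\}$. There are at least two links. Indeed, $N$ is connected, and a lone single link would be a bridge of $G$. A lone double link $\{a_v,b_v\}$ would make $c_v$ a cut-vertex of $G$, separating the rest of the corresponding cycle from the ends of the other $r-2$ edges at $c_v$.

Call a link \emph{odd} if it has exactly one edge in $A$, and \emph{even} otherwise. A single link contributes $p$ to $d_x(X,A)$ if it is even, and $1-p$ if it is odd. By~\eqref{eq:table}, a double link contributes at least $2p$ if it is even, and at least $\pi$ if it is odd.

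In (1), $|A|$ is odd, so some link is odd and contributes at least $1-p$; any other link contributes at least $p$. In (2), each link contributes at least $\frac12$.

In (3) and (4), each link contributes at least $\frac13$, so we may assume that there are exactly two. Let $m$ be the number of single links. We claim that
\begin{equation}\label{eq:twolinks}
s|X_0|\equiv m\pmod2,\qquad\text{and}\qquad \pi=p\ \text{ if }\ m=1 .
\end{equation}
Summing degrees over $X$ gives $r|X_0|\equiv m\pmod 2$. This proves~\eqref{eq:twolinks} in (3), and in (4) when $r,s$ are even. These cases include $(r,s)=(3,1)$ and $(4,2)$, so it remains to consider a $3$-connected graph with $r\geq5$.

Let $S$ be the set of centres of the double links, so that $|S|+m\leq2$. Deleting $S$ and the single links from $G$ leaves a connected graph with no edge between $X_0$ and its complement. Passing to the complement of $X$ if necessary, we get $X_0\subseteq S$. Every ring vertex in $X$ then has its centre in $S$. A ring contained in $X$ would give $|S|\geq3$, and a ring crossing $\partial X$ would give $m=2$ and $|S|\geq1$. So $X=X_0\subseteq S$. A vertex of $G$ is incident with at least $\frac r2>2$ links, so $|X|=2$ and $m=0$. This proves~\eqref{eq:twolinks}.

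Call a link \emph{light} if it is an even single link or an odd double link. The number of light links has the parity of $m+|A|$, which is odd by~\eqref{eq:twolinks}. So exactly one of the two links is light. If both links are single, they contribute $p+(1-p)=1$. If both are double, they contribute at least $\pi+2p\geq1$. If $m=1$, they contribute at least $\min\{3p,\ \pi+1-p\}\geq1$.
\end{proof}

To apply Theorem~\ref{theo:rings} to $N$, we need a selector $z$. If $e\in E(G)$ lies on no cycle of $\ca O$, subdivide it by a selector $z$ whose reference set consists of one of the two halves. The equation at $z$ makes the halves equal, and both are available. Choosing which half is active prescribes whether or not $e$ lies in the factor. If no edge is to be prescribed, add a component consisting of two adjacent selectors with empty reference sets, and take $z$ there.

We can now prove the two main results.

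\thmmain*

\begin{proof}
Suppose that none of $(i)$--$(iii)$ holds. If $\frac tr<\frac13$, the answer is negative by \cite[Theorem~3.1]{GMMRTW}. Otherwise $r-t$ is odd, and Theorem~\ref{theo:neg1} or Theorem~\ref{theo:neg2} applies.

Now suppose that one of $(i)$--$(iii)$ holds and that $t|V(G)|$ is even, and let $e\in E(G)$. A cycle through $e$ is met by every factor containing $e$, so we may assume that $e$ lies on no cycle of $\ca O$.

If $t<\frac r2$, then $(i)$ holds. Take $s=t$. Lemma~\ref{lem:start}(3) and Theorem~\ref{theo:rings}$(b)$ give a $t$-factor that contains $e$ and meets every cycle.

If $t\geq\frac r2$, take $s=r-t$, and note that $s|V(G)|$ is even. Use case (1) of Lemma~\ref{lem:start} under $(i)$, case (3) under $(ii)$, and case (2) under $(iii)$. Each time $\pi\leq1-p$. By Theorem~\ref{theo:rings}$(a)$, there is an $s$-factor that avoids $e$ and contains no cycle of $\ca O$. Its complement is the required $t$-factor.
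\end{proof}

\thmtwosided*

\begin{proof}
The statement is symmetric in $t$ and $r-t$, so assume that $t\leq\frac r2$. Take $s=t$, and apply Lemma~\ref{lem:start}(4) and Theorem~\ref{theo:rings}$(c)$.
\end{proof}

\section{Arbitrary cycles}\label{sec:arbitrary}

Problem~7.2 of~\cite{GMMRTW} allows $\ca O$ to contain any cycles of length at least $3$. For $2$-connected graphs, it asks whether $\frac tr\geq\frac12$ is then sufficient. Theorem~\ref{theo:rings}$(a)$ makes no assumption on the parity of the rings, so we obtain a complete answer here too.

\begin{theo}\label{theo:arbitrary}
Let $1\leq t\leq r-2$. If ``odd cycles'' is replaced by ``cycles of length at least $3$'' in Question~\ref{ques:main}, then the answer is positive if and only if $\frac tr\geq\frac12$ and one of the conditions $(i)$--$(iii)$ of Theorem~\ref{theo:main} holds.
\end{theo}

\begin{proof}
For $t\geq\frac r2$, the proof of Theorem~\ref{theo:main} does not use that the cycles are odd. This gives sufficiency. For necessity, Theorem~\ref{theo:main} leaves only the case that $r-t$ is even and $\frac r3\leq t<\frac r2$. By the same theorem, every $2$-connected $r$-regular graph then has a $t$-factor.

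Let $D$ have vertices $u_1,u_2$ and $v_i,v_i'$ for $1\leq i\leq\lfloor\frac r2\rfloor$. Its edges are those of the $4$-cycles $u_1v_iu_2v_i'$, together with $r-2$ parallel edges $v_iv_i'$ for each $i$. In a $t$-factor, $v_i$ and $v_i'$ send equally many edges to $\{u_1,u_2\}$. So a $t$-factor meeting all these $4$-cycles uses at least $2\lfloor\frac r2\rfloor$ edges of $D$ at $\{u_1,u_2\}$.

If $r$ is even, then $D$ is $r$-regular and $2$-connected, and this count contradicts $2t<r$. This is the example of \cite[Section~6]{GMMRTW}. If $r$ is odd, take $r$ copies of $D$ and two new vertices $y_1,y_2$, and join $y_j$ to every copy of $u_j$. The graph is $r$-regular and $2$-connected. Since $2t\leq r-1$, a $t$-factor meeting all the $4$-cycles would have no edge at $y_1$, which is impossible.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

Theorems~\ref{theo:main} and~\ref{theo:arbitrary} leave no pair $(r,t)$ undecided for $2$-connected graphs. Both show that the answer is not monotone in $t$. For odd cycles in $8$-regular graphs, for instance, it is negative for $t=3,5$ and positive for $t=4,6$.

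We have not settled the $3$-connected case of \cite[Problem~7.2]{GMMRTW}, in which even cycles are allowed. The ratio $\frac13$ is covered in~\cite{GMMRTW}, using a second theorem of Kardoš, Máčajová and Zerafa~\cite{KMZ3}. The ratios from $\frac12$ to $\frac23$ follow from Lemma~\ref{lem:start}(4) and Theorem~\ref{theo:rings}$(a)$ by taking complements. Between $\frac13$ and $\frac12$ our argument needs odd cycles, both to pass a cycle to one side of a cut and to define the vector $K$ in Section~\ref{sec:weighted}.

\begin{prob}
Let $\frac13<\frac tr<\frac12$, and let $G$ be a $3$-connected $r$-regular graph with $t|V(G)|$ even. Can every set of pairwise edge-disjoint cycles of length at least $3$ in $G$ be met by one $t$-factor?
\end{prob}

\end{document}
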